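# A short proof of the limit theorems for high-dimensional blockwise generalized empirical likelihood

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chang, Chen and Chen [CCC] study generalized empirical likelihood (GEL) for strongly mixing data with growing numbers of moments and parameters. Their main results are consistency with a rate (their Theorem 1), asymptotic normality (Theorem 2) and a Wilks theorem (Theorem 3). These extend [K], where the dimension is fixed, and [DIN, HMV], where the data are independent. I know of no other proof of them. The later paper [CHSZ] treats a different, penalized and unblocked, estimator under exponential mixing.

The proofs in [CCC] use fifteen lemmas, and the Wilks theorem is the hardest part. It uses a second layer of big and small blocks, six lemmas leading to a martingale central limit theorem, a borrowed eighth-order moment calculation, and an optimization over block lengths. Asymptotic normality uses a different, imported central limit theorem.

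**What is new.** We derive all three results from two short lemmas. The only fact about dependent variables that we quote is Davydov's covariance inequality.

- One Lindeberg bound, with no auxiliary blocks or tuning parameters, gives both limit laws.
- One self-normalized inequality, (10) below, gives both consistency and the rate. It replaces the repeated refinement of rates in [CCC].
- The Wilks theorem becomes stronger. The mixing exponent improves from $\eta>8$ to $\eta>2$, and the extra restriction $r=o(n^\xi)$ disappears. For example, if $\eta=9$ and $\gamma\ge8$, the admissible dimension grows from $o(n^{1/40})$ to $o(n^{2/15})$.

The printed theorems need two corrections. One concerns overlapping blocks. The other is a local identification inequality that [CCC] asserts without proof. Our statements include both, and Section 6 shows by counterexamples that they are needed. The proof itself occupies Sections 3–5. The over-identification test and the penalized estimator are not treated here.

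## 2. Setting and results

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\langle\cdot,\cdot\rangle$ for its inner product, $\|\cdot\|$ for the operator norm, and $\|\xi\|_m=(E|\xi|^m)^{1/m}$. Constants do not depend on $n$. The notation $\xi\lesssim\zeta$ means $\xi\le O_p(1)\zeta$, and assertions about the sample are understood to hold with probability tending to one. A sequence of matrices is *well conditioned* if its eigenvalues stay in a compact subset of $(0,\infty)$.

For each $n$, let $(X_t)$ be strictly stationary, and let $g_t(\theta)=g(X_t,\theta)\in\mathbb R^r$ for $\theta\in\Theta\subset\mathbb R^p$, with $p\le r$. The whole model may depend on $n$. Let $\alpha(k)$ be the supremum over $n$ of the strong mixing coefficients, with $\alpha(0)=1$. Fix $\gamma>2$ and put $a_k=\alpha(k)^{1-2/\gamma}$. We assume throughout that
$$
A:=\sum_{k\ge1}ka_k<\infty,\qquad Eg_t(\theta_0)=0,\qquad \max_jE|g_{t,j}(\theta_0)|^{2\gamma}\le C .
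$$
In particular, $\|g_t(\theta_0)\|_{2\gamma}\le C\sqrt r$.

**Blocks.** Let $L\le M$ with $M/L\to c\in[1,\infty)$, and let $Q=\lfloor(n-M)/L\rfloor+1$. For $1\le q\le Q$ put
$$
\phi_q(\theta)=\frac1M\sum_{j=1}^M g_{(q-1)L+j}(\theta).
$$
Write $\operatorname{av}$ for the average over $q$, and set
$$
\bar\phi=\operatorname{av}\phi_q=\sum_t\omega_tg_t,\qquad \nu=\Big(\sum_t\omega_t^2\Big)^{-1},\qquad V_k=\operatorname{Var}\Big(k^{-1/2}\sum_{t=1}^kg_t(\theta_0)\Big).
$$
Here $MQ\omega_t$ is the number of blocks containing $t$. All our growth conditions imply $M=o(n)$. Hence $Q\asymp n/M$, $0\le\omega_t\le C/n$ and $\nu\asymp n$.

**GEL.** Let $\rho$ be concave on an open interval containing $0$, and $-\infty$ outside it, with $\rho'(0)\ne0$ and $\rho''(0)<0$. We take $\rho''$ to be Lipschitz near $0$, as [CCC] does tacitly in its Lemma 9. After rescaling, $\rho(0)=0$, $\rho'(0)=1$ and $\rho''(0)=-1$. Define
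$$
\ell(\theta)=\sup_\lambda\ \operatorname{av}\rho(\lambda^\top\phi_q(\theta)).
$$
The GEL ratio is $w_n=2Q\ell$. The estimator $\hat\theta$ is a minimizer of $\ell$ over $\Theta$, and $\hat\lambda$ is the maximizer at $\hat\theta$. Finally, put
$$
\tau=\sqrt{r/n},\qquad \delta=rM^{1-1/\gamma}n^{1/\gamma-1/2}+rM^{3/2}n^{-1/2},\qquad \varepsilon=r\sqrt{pM/n}.
$$

**Theorem A (Wilks).** *Suppose that $V_n$ is well conditioned, $r\to\infty$, $\sqrt r\,\delta\to0$ and $r^{3/2}A/M\to0$. Then*
$$
\frac1{\sqrt{2r}}\Big(\frac{\nu}{MQ}\,w_n(\theta_0)-r\Big)\Rightarrow N(0,1).
$$
*For non-overlapping blocks, the factor $\nu/(MQ)$ equals $1$.*

For the estimator we use the following parts of conditions (A.1)–(A.3) of [CCC], with the uniform convergence stated for $\bar\phi$.

**(H1)** We have $\|\sup_\Theta|g_t(\theta)|\|_\gamma\le C\sqrt r$. There are $\Delta_1=\Delta_1(r,p)$, bounded away from zero, and a positive function $\Delta_2$, such that for all $x>0$,
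$$
\inf_{|\theta-\theta_0|\ge x}|Eg_t(\theta)|\ge\Delta_1\Delta_2(x),\qquad \sup_\Theta|\bar\phi(\theta)-Eg_t(\theta)|=o_p(\Delta_1).
$$

**(H2)** On a ball $B\subset\Theta$ of fixed radius about $\theta_0$, $g$ is $C^1$ in $\theta$. Each first partial derivative of each coordinate has an envelope on $B$ with second moment at most $C$.

**(H3)** The same holds for second derivatives. Also $G^\top G$ is well conditioned, where $G=E\nabla g_t(\theta_0)$.

The local identification inequality is
$$
|\hat\theta-\theta_0|\lesssim|\bar\phi(\hat\theta)|+\tau. \tag{LI}
$$

**Theorem B (the estimator).** *Suppose that $V_M$ is well conditioned.*

1. *If (H1) holds and $\delta\to0$, then $|\hat\theta-\theta_0|\to0$ in probability.*
2. *If also (H2) and (LI) hold and $\varepsilon\to0$, then $|\hat\theta-\theta_0|\lesssim\tau$ and $|\hat\lambda|\lesssim M\tau$.*
3. *If also (H3) holds and $\sqrt r\,(\delta+\varepsilon+rp/\sqrt n)\to0$, then*
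$$
|\hat\theta-\theta_0+K\bar\phi(\theta_0)|=o_p(n^{-1/2}),\qquad K=(G^\top V_M^{-1}G)^{-1}G^\top V_M^{-1}. \tag{1}
$$
*Moreover, $\sqrt n\,u_n^\top(\hat\theta-\theta_0)/\sigma_n\Rightarrow N(0,1)$ for all nonrandom $u_n$ such that $|u_n|$ is bounded and $\sigma_n^2=n\operatorname{Var}(u_n^\top K\bar\phi(\theta_0))$ is bounded away from zero.*

The growth conditions in Theorem B are those of [CCC], except that part 2 needs only $r^2pM/n\to0$ in place of $r^2pM^2/n\to0$.

## 3. Two lemmas

Davydov's inequality [D] says the following. If $\xi$ depends on the data up to time $t$, $\zeta$ depends on the data from time $t+k$ on, and $m>2$, then
$$
|E\langle\xi,\zeta\rangle-\langle E\xi,E\zeta\rangle|\le C_m\,\alpha(k)^{1-2/m}\|\xi\|_m\|\zeta\|_m. \tag{2}
$$
The constant does not depend on the dimension. To see this, apply the scalar inequality to $\langle\xi,v\rangle$ and $\langle\zeta,v\rangle$, average over an independent standard Gaussian vector $v$, and use Hölder's inequality.

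The first lemma uses Lindeberg's method with Rio's telescoping argument [R]. See [B] for a related bound for stationary sequences in Banach spaces. We compare with a Gaussian sequence having the same covariances, so stationarity is not needed.

**Lemma 1.** *Let $Y_t$ be a centred vector-valued function of $X_t$ with $\|Y_t\|_{2\gamma}\le b$, for $1\le t\le n$. Let $S=\sum Y_t$ and $Z\sim N(0,\operatorname{Var}S)$. If $h\in C^2$ satisfies $|\nabla^2h(x)-\nabla^2h(y)|\le|x-y|$, then*
$$
|Eh(S)-Eh(Z)|\le Cnb^3,
$$
*where $C$ depends only on $\gamma$ and $A$.*

*Proof.* Let $\Gamma_{ts}=EY_tY_s^\top$. Applying (2) to $Y_t$ and $\Gamma_{ts}Y_s$ gives $|\Gamma_{ts}|\le Cb^2a_{|t-s|}$. Let $(Z_t)$ be a centred Gaussian sequence with these covariances, independent of the data. Set $Y_s=0$ for $s\le0$, and put
$$
S_t=\sum_{s\le t}Y_s,\qquad T_t=\sum_{s>t}Z_s,\qquad W_t=S_{t-1}+T_t,\qquad H_t=E\nabla^2h(W_t).
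$$
We claim that
$$
Eh(W_t+Y_t)-Eh(W_t)=\Big\langle\tfrac12\Gamma_{tt}+\sum_{s<t}\Gamma_{ts},\,H_t\Big\rangle+O(b^3), \tag{3}
$$
$$
Eh(W_t+Z_t)-Eh(W_t)=\Big\langle\tfrac12\Gamma_{tt}+\sum_{s>t}\Gamma_{ts},\,H_t\Big\rangle+O(b^3). \tag{4}
$$
Subtracting and summing over $t$ gives
$$
Eh(S)-Eh(Z)=\sum_{s<t}\langle\Gamma_{ts},H_t-H_s\rangle+O(nb^3).
$$
This proves the lemma, since $|H_t-H_s|\le2b(t-s)$ and $A<\infty$.

*Proof of (4).* By Gaussian integration by parts, the left side equals
$$
\int_0^1\Big\langle u\Gamma_{tt}+\sum_{s>t}\Gamma_{ts},\,E\nabla^2h(W_t+uZ_t)\Big\rangle\,du .
$$
The expected Hessian here is within $b$ of $H_t$, which gives (4).

*Proof of (3).* Fix $t$. Put $f(x)=Eh(x+T_t)$ and $J_s=\nabla^2f(S_s)$, so that $\nabla^2f$ is 1-Lipschitz and $H_t=EJ_{t-1}$. By Taylor's formula and $EY_t=0$, the left side of (3) is
$$
\tfrac12E\langle Y_tY_t^\top,J_{t-1}\rangle+\sum_{k=1}^{t-1}E\big\langle Y_t,\nabla f(S_{t-k})-\nabla f(S_{t-k-1})\big\rangle+O(b^3).
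$$
The $k$th gradient difference equals $J_{t-2k-1}Y_{t-k}+R_k$. The remainder $R_k$ depends only on the data up to time $t-k$, and $\|R_k\|_\gamma\le(k+1)b^2$. By (2), $E\langle Y_t,R_k\rangle=O(ka_kb^3)$.

It remains to evaluate $E\langle Y_tY_{t-k}^\top,J_{t-2k-1}\rangle$ for $0\le k<t$. Write
$$
J_{t-2k-1}=\nabla^2f(0)+\sum_{j>k}(J_{t-k-j}-J_{t-k-j-1}).
$$
The $j$th increment has $L^\gamma$ norm at most $b$. It lies $j$ steps in the past of $Y_tY_{t-k}^\top$, whose $L^\gamma$ norm is at most $b^2$. Also $|EJ_{t-2k-1}-H_t|\le2kb$. So (2) gives
$$
E\langle Y_tY_{t-k}^\top,J_{t-2k-1}\rangle=\langle\Gamma_{t,t-k},H_t\rangle+O\Big(b^3\Big(ka_k+\sum_{j>k}a_j\Big)\Big).
$$
The errors sum over $k$ to $O(Ab^3)$, which proves (3). ∎

The second lemma is a deterministic form of the usual quadratic approximation (compare [NS, HMV]).

**Lemma 2.** *Let $z_1,\dots,z_Q\in\mathbb R^r$, $\bar z=\operatorname{av}z_q$ and $F(x)=\operatorname{av}\rho(x^\top z_q)$. Let $V$ be symmetric with eigenvalues in $[1/\kappa,\kappa]$, and put*
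$$
e=\|\operatorname{av}z_qz_q^\top-V\|+|\bar z|\max_q|z_q|.
$$
*If $e$ is small enough, then $F$ has a unique maximizer $\hat x$, the matrix $\nabla^2F(\hat x)$ is negative definite, and*
$$
\hat x=V^{-1}\bar z+O(e|\bar z|),\qquad 2F(\hat x)=\bar z^\top V^{-1}\bar z+O(e|\bar z|^2).
$$
*All constants depend only on $\kappa$ and $\rho$.*

*Proof.* On the ball $|x|\le4\kappa|\bar z|$ we have $\rho''(x^\top z_q)=-1+O(e)$, so $\|\nabla^2F+V\|=O(e)$. By concavity this settles the case $\bar z=0$. Otherwise, on this ball,
$$
\nabla F(x)=\bar z-Vx+O(e|\bar z|),\qquad F(x)=x^\top\bar z-\tfrac12x^\top Vx+O(e|\bar z|^2).
$$
On its boundary, $F\le(-4\kappa+O(e))|\bar z|^2<F(0)$. By concavity, the global maximizer lies inside the ball and is unique. Now solve $\nabla F(\hat x)=0$ and substitute. ∎

## 4. Proof of Theorem A

**Three moment bounds.** If $\xi_t$ is a function of $X_t$ and $\sum_k\alpha(k)^{1-2/m}<\infty$, then (2) gives
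$$
E\Big|\sum_tc_t(\xi_t-E\xi_t)\Big|^2\le C\max_t\|\xi_t\|_m^2\sum_tc_t^2. \tag{5}
$$
The same holds for functions of the blocks, because blocks $q$ and $q+k$ are at least $k-C$ steps apart for $k\ge C$.

Put $z_q=\sqrt M\phi_q$ and $\Sigma(\theta)=\operatorname{av}z_q(\theta)z_q(\theta)^\top$. Then $E\Sigma(\theta_0)=V_M$ and $\|z_q(\theta_0)\|_{2\gamma}\le C\sqrt{Mr}$. Using (5) twice with $m=\gamma$, and then a union bound, we get
$$
|\bar\phi(\theta_0)|\lesssim\tau,\qquad \|\Sigma(\theta_0)-V_M\|\lesssim Mr/\sqrt Q\lesssim\delta, \tag{6}
$$
$$
\sqrt M\,\tau\max_q|z_q(\theta_0)|\lesssim M\tau\sqrt r\,Q^{1/\gamma}\lesssim\delta. \tag{7}
$$
So whenever $V_M$ is well conditioned and $\delta\to0$, Lemma 2 gives
$$
2\ell(\theta_0)/M=\bar\phi(\theta_0)^\top V_M^{-1}\bar\phi(\theta_0)+O_p(\delta\tau^2). \tag{8}
$$

**The covariance.** Let $U=\nu\operatorname{Var}\bar\phi(\theta_0)$ and $\Gamma_k=Eg_0(\theta_0)g_k(\theta_0)^\top$. Then
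$$
U=\sum_{k\in\mathbb Z}(1-d_k)\Gamma_k,\qquad d_k=\nu\sum_t\omega_t(\omega_t-\omega_{t+k}).
$$
The weights $\omega$ are a mixture of uniform distributions on intervals of length $M$. Hence $\sum_t|\omega_t-\omega_{t+k}|\le2|k|/M$, and so $|d_k|\le C|k|/M$.

The matrices $V_M$ and $V_n$ have the same form, with $d_k=\min(1,|k|/M)$ and $d_k=\min(1,|k|/n)$ respectively. Since $\|\Gamma_k\|\le Cra_{|k|}$, the three matrices differ by $O(rA/M)=o(r^{-1/2})$. In particular, all three are well conditioned. By (8),
$$
\frac\nu{MQ}w_n(\theta_0)=|S|^2+o_p(\sqrt r),\qquad S=\sum_t\sqrt\nu\,\omega_tU^{-1/2}g_t(\theta_0),\qquad \operatorname{Var}S=I_r. \tag{9}
$$

**The limit.** For $\psi\in C_c^\infty(\mathbb R)$, let $h(x)=\psi\big((|x|^2-r)/\sqrt{2r}\big)$. (Gaussian comparison for the squared norm is used in [XZW] for independent data.) Then
$$
\nabla^2h(x)=\sqrt{2/r}\;\psi'\,I_r+(2/r)\,\psi''\,xx^\top .
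$$
On the support of $h$ we have $|x|\le C\sqrt r$, so the argument of $\psi$ has bounded gradient there. Since $|I_r|=\sqrt r$, it follows that $\nabla^2h$ is Lipschitz with a constant independent of $r$. Lemma 1, with $b=C\tau$, gives
$$
\Big|Eh(S)-E\psi\Big(\frac{\chi_r^2-r}{\sqrt{2r}}\Big)\Big|\le C_\psi\sqrt{r^3/n}\to0.
$$
Since $(\chi^2_r-r)/\sqrt{2r}\Rightarrow N(0,1)$, Theorem A follows from (9). ∎

## 5. Proof of Theorem B

**The basic inequality.** As in [NS], we bound $\ell(\hat\theta)$ from below using a trial multiplier, but we let the data choose its length. Put $s=1+\|\Sigma(\hat\theta)\|^{1/2}$. Let $x$ have length $\sqrt M\tau/s$ and point in the direction of $\bar\phi(\hat\theta)$.

By the envelope in (H1), the bound (7) holds uniformly in $\theta$. So $\max_q|x^\top z_q(\hat\theta)|\lesssim\delta\to0$. Since $\rho(v)\ge v-v^2$ near $0$, (6) and (8) give
$$
\frac{M\tau}{s}|\bar\phi(\hat\theta)|-M\tau^2\le\ell(\hat\theta)\le\ell(\theta_0)\lesssim M\tau^2 .
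$$
That is,
$$
|\bar\phi(\hat\theta)|\lesssim\tau\big(1+\|\Sigma(\hat\theta)\|^{1/2}\big). \tag{10}
$$

**Part 1.** The envelope gives $\|\Sigma(\hat\theta)\|\le\operatorname{av}|z_q(\hat\theta)|^2\lesssim Mr$. By (10), $|\bar\phi(\hat\theta)|\lesssim r\sqrt{M/n}\le\delta\to0$. So $Eg_t(\theta)$, evaluated at $\theta=\hat\theta$, is $o_p(\Delta_1)$, and (H1) gives consistency.

**Part 2.** Put $d=|\hat\theta-\theta_0|$ and $y=\sqrt{Mrp}\,d$, so that $\tau y=\varepsilon d$. By (H2) and Jensen's inequality,
$$
\operatorname{av}\sup_B|\nabla\phi_q|^2\lesssim rp. \tag{11}
$$
Since $\hat\theta\in B$, this gives $\operatorname{av}|z_q(\hat\theta)-z_q(\theta_0)|^2\lesssim y^2$. By Cauchy–Schwarz and (6),
$$
\|\Sigma(\hat\theta)-V_M\|\lesssim\delta+y+y^2 .
$$
Now (10) reads $|\bar\phi(\hat\theta)|\lesssim\tau+\varepsilon d$, and (LI) gives $d\lesssim\tau+\varepsilon d$. Since $\varepsilon\to0$, we get $d\lesssim\tau$. Consequently $|\bar\phi(\hat\theta)|\lesssim\tau$ and $y\lesssim\varepsilon$. Lemma 2 at $\hat\theta$ yields
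$$
\hat\lambda/M=V_M^{-1}\bar\phi(\hat\theta)+O_p\big((\delta+\varepsilon)\tau\big). \tag{12}
$$
In particular, $|\hat\lambda|\lesssim M\tau$.

**Part 3.** We first show that, uniformly on $B$,
$$
|\nabla\bar\phi(\theta)-G|\lesssim\sqrt{rp}\,n^{-1/3}+p\sqrt r\,|\theta-\theta_0|. \tag{13}
$$
The second term comes from the second-derivative envelopes. For the first, put $\xi_t=\nabla g_t(\theta_0)/\sqrt{rp}$, so that $E|\xi_t|^2\le C$. Split $\xi_t$ according to whether $|\xi_t|>n^{1/3}$. The large part has $L^1$ norm $O(n^{-1/3})$. The small part has squared $L^4$ norm $O(n^{1/3})$, so by (5) its centred weighted mean is $O_p(n^{-1/3})$. We may take $m=4$ in (5) because monotonicity gives $a_k\le2A/k^2$, so that $\alpha(k)^{1/2}\le Ck^{-\gamma/(\gamma-2)}$ is summable. This proves (13).

On the segment from $\theta_0$ to $\hat\theta$, the bound (13) is $o_p(r^{-1/2})$, because $r^3p^2/n\to0$. Hence
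$$
\bar\phi(\hat\theta)=\bar\phi(\theta_0)+G(\hat\theta-\theta_0)+o_p(n^{-1/2}). \tag{14}
$$

By Lemma 2, concavity and the implicit function theorem, the maximizing $\lambda$ is a $C^1$ function of $\theta$ near the interior point $\hat\theta$. So $\nabla\ell(\hat\theta)=0$, which says
$$
\tilde G^\top\hat\lambda=0,\qquad \tilde G=\operatorname{av}\rho'\big(\hat\lambda^\top\phi_q(\hat\theta)\big)\nabla\phi_q(\hat\theta).
$$
We have $\max_q|\hat\lambda^\top\phi_q(\hat\theta)|\lesssim\delta$ and $\operatorname{av}(\hat\lambda^\top\phi_q(\hat\theta))^2\lesssim M\tau^2$. Cauchy–Schwarz and (11) give $|\tilde G-\nabla\bar\phi(\hat\theta)|\lesssim\varepsilon$, and so $|\tilde G-G|=o_p(r^{-1/2})$. By (12),
$$
G^\top V_M^{-1}\bar\phi(\hat\theta)=(G-\tilde G)^\top\hat\lambda/M+o_p(n^{-1/2})=o_p(n^{-1/2}).
$$
Multiplying (14) by $K$ now proves (1).

Finally, apply Lemma 1 to the scalars $Y_t=\sqrt n\,\omega_tu_n^\top Kg_t(\theta_0)/\sigma_n$, with $h\in C_c^\infty(\mathbb R)$. Their sum has variance $1$, and we may again take $b=C\tau$. The error is $O(\sqrt{r^3/n})\to0$. ∎

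## 6. Comparison with the printed statements

### The Wilks theorem

Theorem 3 of [CCC] assumes $a_k\asymp k^{-\eta}$ with $\eta>8$ (or exponential mixing, or independence), so $A<\infty$. Its growth conditions include $\sqrt r\,\delta\to0$ and $r^{3/2}M^{-1}\sum_{k\le M}ka_k\to0$. The latter is equivalent to ours, since the sum lies between $a_1$ and $A$, and $A=0$ if $a_1=0$. So Theorem A applies under the printed hypotheses.

The printed conclusion omits the factor $\nu/(MQ)$. By Theorem A, it is true exactly when $MQ/\nu=1+o(r^{-1/2})$. This holds for $M=L$. It fails for $M=2L$, where $w_n(\theta_0)/r\to2$ in probability. Thus Theorem A contains every true case of the printed theorem and corrects the rest. When $L$ divides $M$, we have $\nu/n=1+O(M/n)$, and our factor may be replaced by Kitamura's factor $n/(MQ)$ [K].

### The estimator when $c$ is an integer

In this case all but $o(n)$ indices lie in exactly $c$ blocks, so
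$$
\pi_n:=n\sum_{t=1}^n(\omega_t-1/n)^2\to0 .
$$
In [CCC], uniform convergence is assumed for $\bar g=n^{-1}\sum g_t$, together with $\sup_\Theta\|n^{-1}\sum g_tg_t^\top\|\lesssim1$. Cauchy–Schwarz then gives $\sup_\Theta|\bar\phi-\bar g|\lesssim\sqrt{\pi_n}$. So (H1) follows from the printed hypotheses.

Their Theorem 2 takes $V_n$ well conditioned and concerns
$$
u_n=(G^\top V_M^{-1}G)(G^\top V_M^{-1}V_nV_M^{-1}G)^{-1/2}\alpha_n,\qquad|\alpha_n|=1 .
$$
It assumes $\|\beta_n^\top g_t(\theta_0)\|_\gamma\le C$, where $\beta_n=-K^\top u_n$. Here $u_n$ is bounded and $n\operatorname{Var}(\beta_n^\top\bar g(\theta_0))=1$. By (5), $n\operatorname{Var}(\beta_n^\top(\bar\phi-\bar g)(\theta_0))\le C\pi_n$. So $\sigma_n\to1$, and Theorem B gives the printed limit.

If $L$ divides $M$, the moment assumption on $\beta_n$ can be dropped, because the last variance is then at most $Cr\pi_n=O(rM/n)$.

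### The estimator when $c$ is not an integer

Here $\bar g$ and $\bar\phi$ cannot be interchanged, and the printed theorems can fail. Take $M=3$, $L=2$, $r=p=1$, $\Theta=[-1,2]$ and $X_t=(N_t,N_{t+1})$, with the $N_t$ independent standard normal. For $|\theta|\le1$, let $g_t=N_t-\theta$. Let the points $\theta\in(1,2]$ encode the finite sets $F\subset\mathbb R$, and for these put
$$
g_t=1-3\{1_F(N_t)-1_F(N_{t+1})\}.
$$
There $Eg_t=1$, and $|\bar g-1|\le3/n$ by telescoping. So the printed hypotheses hold with $\theta_0=0$.

But $F=\{N_t:t\le n+1,\ t\text{ odd}\}$ makes every $\phi_q$ zero, which gives an inconsistent global minimizer. The consistent minimizer $\sum\omega_tN_t$ has asymptotic variance $10/9$ instead of the printed value $1$. This is why (H1) and $\sigma_n$ are stated in terms of $\bar\phi$.

### Local identification

The proof of Theorem 1 in [CCC] asserts that $|\bar g(\hat\theta)-\bar g(\theta_0)|\ge C|\hat\theta-\theta_0|$, citing only the rank condition. Condition (LI) is the form of that step used here. It is plainly necessary for the rate $|\hat\theta-\theta_0|\lesssim\tau$.

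It does not follow from the printed hypotheses. (See [CCLN] for a related failure of rank conditions.) Take $p=M=L=1$ and $\Theta=[-2,2]$, and let $r\asymp\log n$ be a multiple of $4$. Let $P$ be an $r\times3$ matrix with orthonormal columns and entries $\pm r^{-1/2}$. Put $g(x,\theta)=x-\mu(\theta)$, where
$$
\mu(\theta)=P\Big(\theta-\frac{\pi\sin(\sqrt r\,\theta)}{2\sqrt r},\ \ \frac{\cos(\sqrt r\,\theta)}{\sqrt r},\ \ \frac\theta n\Big)^\top .
$$
The speed $|\mu'|$ is bounded away from $0$ and $\infty$, and the entries of $\mu''$ are bounded. For $|\theta-\tilde\theta|\ge x>0$,
$$
|\mu(\theta)-\mu(\tilde\theta)|\ge\inf_n\max\big(x-\pi/\sqrt r,\ x/n\big)>0 .
$$
So independent observations $X_t\sim N(\mu(\theta_0),I_r)$ satisfy all the printed hypotheses, for either choice $\theta_0=\pm\pi/(2\sqrt r)$.

The two means differ by $O(1/n)$, so the total variation distance between the two sample laws tends to zero. Hence no estimator has error $o_p(r^{-1/2})$ in both models. The printed rate and the printed normal limit therefore both fail without a further hypothesis.

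Under the remaining hypotheses of Theorem B(3), the bounds (6) and (13) imply (LI) whenever $p\sqrt r\,|\hat\theta-\theta_0|=o_p(1)$. So (LI) is automatic for bounded $r$. It is also automatic when $g$ is affine in $\theta$, since the second term of (13) is then absent.

Finally, under those same hypotheses, **all conclusions of Theorem B hold without (LI) for a local minimizer**. Choose $R$ with $\tau=o(R)$ and $p\sqrt r\,R\to0$, and minimize the lower semicontinuous function $\ell$ over $|\theta-\theta_0|\le R$. Then (LI) holds by (13), the proof of part 2 shows that the minimizer is interior, and part 3 applies unchanged.
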